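\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Rcurl}{R_{\mathrm{curl}}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The single-domain radius of prolate spheroids]{The single-domain radius of elongated and of nearly spherical prolate spheroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small ellipsoidal ferromagnet has a uniformly magnetized ground state. We prove that for a prolate spheroid this remains true exactly up to the size at which the curling mode becomes unstable, provided the aspect ratio is at least $5$ or close to $1$. At the critical size the excess energy controls the fourth power of the distance to the uniform states, and no smaller power. The result extends to an axial field and to weak uniaxial anisotropy. For the remaining aspect ratios we determine the critical size within a factor $\sqrt2$.
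\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}

Brown's theorem on fine ferromagnetic particles \cite{Br2,Br3} says that below a critical size a ball has least energy when it is uniformly magnetized. We are interested in the value of the critical size for the prolate spheroid
$$
\Omega:=\{x=(x',z)\in\R^2\times\R:\ |x'|^2+z^2/\tau^2<1\}\,,\qquad \tau>1\,.
$$
If a particle of this shape has equatorial radius $R$, in units of the exchange length, then its rescaled micromagnetic energy is
$$
\mathcal E_R[m]:=\|\nabla m\|^2+R^2D[m]\,,\qquad m\in H^1(\Omega;\Sph^2)\,.
$$
Here $\|\cdot\|$ is the norm in $L^2(\Omega)$ and
\begin{equation}\label{eq:stray}
D[m]:=\sup_{u\in\dot H^1(\R^3)}\left(2\int_\Omega m\cdot\nabla u\,dx-\int_{\R^3}|\nabla u|^2\,dx\right)
\end{equation}
is the energy of the stray field.

A constant magnetization creates a constant field inside an ellipsoid. Hence, if $v$ has mean value $a=(a',a_3)$, then
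\begin{equation}\label{eq:mean}
D[v]=D[v-a]+|\Omega|\left(Na_3^2+\tfrac{1-N}2|a'|^2\right).
\end{equation}
The demagnetizing factor is \cite{Os}
$$
N=(\xi_0^2-1)\left(\frac{\xi_0}2\ln\frac{\xi_0+1}{\xi_0-1}-1\right),\qquad \xi_0:=\frac{\tau}{\sqrt{\tau^2-1}}\,.
$$
It decreases with $\tau$, and $N=\frac13-\frac4{15}(\tau-1)+\mathcal O((\tau-1)^2)$ as $\tau\to1$. Thus the best constant states are $\pm e_3$. The \emph{single-domain radius} is
$$
R_c:=\sup\{R:\ e_3\text{ minimizes }\mathcal E_R\}\,.
$$
For $R<R_c$ the functional $\mathcal E_R$ is a convex combination of $\mathcal E_{R_c}$ and $\|\nabla m\|^2$, so $\pm e_3$ are its only minimizers.

An upper bound on $R_c$ comes from the curling mode of Brown \cite{Br1}, Frei, Shtrikman and Treves \cite{FST} and Aharoni \cite{Ah1}. Let $(r,\theta,z)$ be cylindrical coordinates and let $\mu=\mu(\tau)$ be the lowest Neumann eigenvalue of $\Omega$ on functions with zero average in $\theta$. The eigenfunctions are $\psi\cos\theta$ and $\psi\sin\theta$, where $\psi=\psi(r,z)$ is positive for $r>0$. The field $\psi e_\theta$ has no stray field, and it makes $e_3$ unstable as soon as $R$ exceeds
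$$
\Rcurl:=\sqrt{\mu/N}\,.
$$
The question is whether $R_c=\Rcurl$, or whether some distant state wins earlier.

For the ball, Brown's lower bound gives equality. Aharoni \cite{Ah2} (see also \cite[Section 10.5]{Ah3}) adapted Brown's argument to prolate spheroids, and $\Rcurl$ is often quoted as a size below which such a particle is a single domain. So the formula is not new. However, Brown's argument does not reach it when $\tau>1$, and we know of no proof for any such $\tau$.

That argument discards $D[m-a]$ in \eqref{eq:mean} and replaces the constraint $|m|=1$ by $\|m\|^2=|\Omega|$. In the resulting problem $e_3$ is optimal if and only if $R^2\le\lambda/N$, where $\lambda$ is the lowest positive Neumann eigenvalue of $\Omega$. For the ball $\lambda=\mu$. For the spheroid the trial function $z$ gives $\lambda\le5/\tau^2$, whereas $\mu>3$. The lower bound is therefore smaller than $\Rcurl$ by a factor of order $\tau$. Even with the full stray field energy, the integrated constraint does not suffice in general (Remark \ref{relaxed}).

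Rigorous lower bounds for general ellipsoids, based on the Poincar\'e inequality, are due to Alouges and Beauchard \cite{AlBe} and to Di Fratta, Serpico and d'Aquino \cite{DSA}. The limit of small particles is studied in \cite{De} and local minimizers in \cite{ADM}.

\subsection{Main results}

Our first theorem identifies $R_c$ in two ranges of aspect ratios.

\begin{theorem}\label{main}
There is a $\tau_0>1$ such that, if $\tau\ge5$ or $1<\tau\le\tau_0$, then $R_c=\Rcurl$. Moreover, there is a $c_\tau>0$ such that for all $m\in H^1(\Omega;\Sph^2)$,
$$
\mathcal E_{\Rcurl}[m]-\mathcal E_{\Rcurl}[e_3]\ge c_\tau\,\frac{\min_\pm\|m\mp e_3\|_{H^1}^4}{\|m\|_{H^1}^2}\,.
$$
\end{theorem}

\emph{Remarks.} (a) No symmetry is imposed on $m$. The minimizers are $\pm e_3$ for $R\le\Rcurl$ and are nonconstant for $R>\Rcurl$.\\
(b) The exponent four cannot be lowered; see Remark \ref{optimality}. It is caused by a zero mode of the Hessian that is not generated by a symmetry. Frank \cite{Fr} proved quartic estimates of this form for Sobolev inequalities.\\
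(c) We do not compute $\tau_0$, and we do not prove $R_c=\Rcurl$ for $\tau_0<\tau<5$.

\medskip

The second theorem includes an easy-axis anisotropy $K\ge0$ and an applied field $H\ge0$, both along the long axis. Let
$$
\mathcal E_{R,K,H}[m]:=\mathcal E_R[m]+R^2\int_\Omega\left(K(1-m_3^2)-2Hm_3\right)dx\,.
$$

\begin{theorem}\label{field}
Let $\tau$ be as in Theorem \ref{main}. There is a $k_\tau>0$ such that the following holds whenever $R>0$, $H\ge0$ and $0\le R^2K\le k_\tau$. The state $e_3$ minimizes $\mathcal E_{R,K,H}$ if and only if
$$
H\ge N-K-\mu/R^2\,.
$$
\end{theorem}

\emph{Remark.} The right side is the classical curling nucleation field \cite{Ah1,Ah3}, which is obtained by linearization. The theorem shows that it is also the threshold for global minimality. For $K=0$ there is no restriction on the size.

\medskip

The third theorem holds for all aspect ratios.

\begin{theorem}\label{factor}
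For every $\tau>1$ one has $\Rcurl/\sqrt2\le R_c\le\Rcurl$.
\end{theorem}

We prove Theorem \ref{main} for $\tau\ge5$ in Section \ref{sec:long} and for $\tau$ near $1$ in Section \ref{sec:round}. The other two theorems are derived in Section \ref{sec:rest}.


\section{Proof of Theorem \ref{main} for elongated spheroids}\label{sec:long}

For $\nu>0$ and $v\in H^1(\Omega;\R^3)$ let
$$
\mathcal Q_\nu[v]:=\|\nabla v\|^2-\nu\|v\|^2+\frac\nu N D[v]\,.
$$
If $|m|=1$ and $\nu=R^2N$, then $\mathcal E_R[m]-\mathcal E_R[e_3]=\mathcal Q_\nu[m]$. The critical case is $\nu=\mu$.

We cut $\Omega$ into horizontal discs. Let
$$
\zeta:=z/\tau\,,\qquad\rho:=\sqrt{1-\zeta^2}\,,\qquad s:=r/\rho\,,\qquad\partial_s:=\rho\,\partial_r\,.
$$
The disc at height $z$ has radius $\rho$, and $\av{\cdot}$ denotes the average over it. We regard such averages as functions on $\Omega$. Primes denote horizontal components.

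We expand the \emph{Cartesian} components of $v$ in Fourier series in $\theta$. Thus $v=\sum_{k\ge0}v^{(k)}$, where $v^{(k)}$ contains the terms $\cos k\theta$ and $\sin k\theta$. We set
$$
(f,g):=\av v\in\R^2\times\R\,,\qquad
\sigma_0^2:=\av{|v^{(0)}-\av v|^2}\,,\qquad
\sigma_2^2:=\sum_{k\ge2}\av{|v^{(k)}|^2}\,.
$$

Let $j$ be the first positive zero of $J_1'$, so that $j^2=3.3899\ldots$ is the lowest positive Neumann eigenvalue of the unit disc. The lowest positive radial Neumann eigenvalue is $14.68\ldots$, and therefore
\begin{equation}\label{eq:radial}
14.68\,\sigma_0^2\le\av{|\partial_sv^{(0)}|^2}\,.
\end{equation}

We begin with the facts about the curling mode that we need.

\begin{lemma}\label{curling}
The function $\mu(\tau)$ is nonincreasing, $j^2\le\mu\le\mu(1)<13/3$, and $\mu\le3.74$ for $\tau\ge5$. Moreover, $\kappa_1:=\partial_s\psi/\psi$ and $\kappa_2:=jJ_1'(js)/J_1(js)$ satisfy
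\begin{equation}\label{eq:kappa}
(1-s^2)/s\le\kappa_i\le1/s\,,\qquad i=1,2\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} In the variables $(x',\zeta)$ the domain is the unit ball and the Dirichlet integrand is $|\nabla'u|^2+\tau^{-2}|\partial_\zeta u|^2$. This gives the monotonicity. For the ball, $\mu(1)=(2.08157\ldots)^2<13/3$. The Poincar\'e inequality on each disc gives $\mu\ge j^2$.

For the upper bound we use the trial function $\rho^8p(s)\cos\theta$ with $p=3s-s^3$. One has
$$
\int_0^1p^2s\,ds=\frac{11}8\,,\quad\int_0^1\Big(p_s^2+\frac{p^2}{s^2}\Big)s\,ds=\frac{14}3\,,\quad\int_0^1(8p-sp_s)^2s\,ds=\frac{627}8\,.
$$
Also $\int\rho^{18}d\zeta=\frac{18}{19}\int\rho^{16}d\zeta$ and $\int\zeta^2\rho^{14}d\zeta=\frac1{16}\int\rho^{16}d\zeta$. Hence, for $\tau\ge5$,
$$
\mu\le\frac{19}{18}\left(\frac{112}{33}+\frac{57}{16\tau^2}\right)<3.74\,.
$$

\emph{Step 2.} Let $d^2:=\tau^2-1$ and introduce spheroidal coordinates by $r^2=d^2(\xi^2-1)(1-\eta^2)$ and $z=d\xi\eta$. Then $\Omega=\{1\le\xi<\xi_0\}$. Separation of variables \cite{Fl} gives $\psi=r\,Y(\xi)Y(\eta)$, where $Y$ is an even entire solution of
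$$
(1-x^2)Y''-4xY'+(\chi-\mu d^2x^2)Y=0
$$
with a real constant $\chi$. The function $Y$ is real on the real axis and has no zero in $[0,\xi_0]$. Away from $1$ and $\xi_0$ this follows from $\psi>0$. At $1$ it holds because the regular solution has exponent zero. A zero at $\xi_0$ would be a double zero by the Neumann condition.

We claim that all zeros of $Y$ are real. The function $y=(1-x^2)Y$ solves $y''+(\mu d^2+C/(1-x^2))y=0$ with a real constant $C$. By \cite[Chapter 7]{Ol}, as $x\to\infty$ in the closed right half-plane,
$$
y=Ae^{i\sqrt\mu\,dx}(1+\mathcal O(1/x))+\overline Ae^{-i\sqrt\mu\,dx}(1+\mathcal O(1/x))
$$
with $A\ne0$. So $Y$ has exponential type. By Rouch\'e's theorem and conjugation symmetry, all but finitely many of its zeros are real. By Hadamard's theorem, $Y(x)=Y(0)\prod_i(1-x^2/t_i)$, and all but finitely many $t_i$ are positive.

We now use Stieltjes's electrostatic argument \cite[Section 6.7]{Sz}. The $t_i$ are distinct and different from $0$ and $1$. Writing the differential equation in the variable $x^2$ and evaluating it at $t_i$, we find
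$$
\sum_{l\ne i}\frac2{t_i-t_l}+\frac1{2t_i}+\frac2{t_i-1}=0\,.
$$
If some $t_i$ were not real, then for one with largest imaginary part the left side would have negative imaginary part. So all $t_i$ are real. If some were negative, then for the smallest one every term would be negative. This proves the claim, and hence $t_i>\xi_0^2$ for all $i$.

\medskip

\emph{Step 3.} Since $(t-\xi^2)(t-\eta^2)=t(t-1)-tr^2/d^2-(t-1)z^2/d^2$, we obtain
$$
\psi=Cr\prod_i\left(1-\frac{r^2}{\alpha_i}-\frac{z^2}{\alpha_i+d^2}\right),\qquad\alpha_i:=d^2(t_i-1)>1\,.
$$
The Neumann condition at $(r,z)=(1,0)$ reads $\sum_i2/(\alpha_i-1)=1$. In $\Omega$ we have $1-z^2/(\alpha_i+d^2)\ge\rho^2\ge r^2$, and therefore
$$
0\le1-s\kappa_1=\sum_i\frac{2r^2}{\alpha_i\big(1-z^2/(\alpha_i+d^2)\big)-r^2}\le\sum_i\frac{2r^2}{(\alpha_i-1)\rho^2}=s^2\,.
$$
The same computation applies to $\kappa_2$. Indeed, $J_1(js)=Cs\prod_i(1-s^2/\tilde\alpha_i)$ with $\tilde\alpha_i>1$, and $J_1'(j)=0$.
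\end{proof}

The next lemma bounds the stray field energy by integrals over $\Omega$ alone. It amounts to an estimate for the eigenvalues of the electrostatic integral operator of the spheroid, which were computed in \cite{AhAr}. Let
$$
N_*:=\max\left\{\frac12-\frac{\xi_0}{2\pi},\,0\right\}.
$$
The ratio $N_*/N$ is nondecreasing in $\tau$. At $\tau=\sqrt2$ we have $N<0.2465$ and $N_*>0.2749$. At $\tau=5$ we have $N<0.0559$ and $N_*>0.3375$. Thus
\begin{equation}\label{eq:ratio}
N_*/N\ge1.11\ \text{ if }\tau\ge\sqrt2\,,\qquad N_*/N\ge6\ \text{ if }\tau\ge5\,.
\end{equation}

\begin{lemma}\label{straybound}
Let $u_0,u_1\in H^1(\Omega)$ with $u_k=u_k^{(k)}$. Then for all $v\in L^2(\Omega;\R^3)$,
$$
D[v]\ge N\int_\Omega\left(2v\cdot\nabla u_0-|\nabla u_0|^2\right)dx+N_*\int_\Omega\left(2v\cdot\nabla u_1-|\nabla u_1|^2\right)dx\,.
$$
In particular, $D[v]\ge N\|g\|^2$.
\end{lemma}

\begin{proof}
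Let $k\in\{0,1\}$ and $n\ge1$. The boundary values $P_n^k(\eta)e^{\pm ik\theta}$ have harmonic extensions to $\Omega$ and to its exterior. Their $\xi$-dependence is given by the Legendre functions $P:=P_n^{-k}$ and $Q:=(-1)^kQ_n^k$, respectively. These satisfy $(\xi^2-1)(P'Q-PQ')=1$.

By Green's formula, the interior and exterior Dirichlet integrals of a harmonic function $u$ equal $\pm d(\xi_0^2-1)\int \overline u\,\partial_\xi u\,d\eta\,d\theta$. So both are diagonal in this basis, and the interior share of the total is
$$
N_{n,k}=\frac{P'Q}{P'Q-PQ'}(\xi_0)=\frac12+\frac{\xi_0^2-1}2(PQ)'(\xi_0)\,.
$$

The addition theorem for $Q_n$ \cite[Section 14.18]{DLMF}, in the limit of equal arguments, says that
$$
(PQ)(\xi)=\frac1\pi\int_0^\pi Q_n(x)\cos k\theta\,d\theta\,,\qquad x=1+(\xi^2-1)(1-\cos\theta)\,.
$$
The recurrence relations give $(1+x)(Q_{n+1}'-Q_n')=(n+1)(Q_n+Q_{n+1})>0$ for $x>1$. Hence $|Q_n'|=-Q_n'$ decreases with $n$, and $(x-1)|Q_n'|\le(x-1)|Q_0'|=1/(x+1)\le1/2$. Differentiating under the integral at $\xi=\xi_0$, we get
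$$
N_{n,k}=\frac12-\frac{\xi_0}\pi\int_0^\pi(x-1)|Q_n'(x)|\cos k\theta\,d\theta\,.
$$
It follows that $N_{n,0}\ge N_{1,0}=(\xi_0^2-1)Q_1(\xi_0)=N$. Discarding the range $\theta>\pi/2$, we also get $N_{n,1}\ge N_*$.

Subtract a constant from $u_0$ so that its trace has no component with $n=0$. Let $U_k$ equal $u_k$ in $\Omega$ and be harmonic outside. By the Dirichlet principle in $\Omega$,
$$
N\int_{\R^3}|\nabla U_0|^2dx\le\|\nabla u_0\|^2\,,\qquad N_*\int_{\R^3}|\nabla U_1|^2dx\le\|\nabla u_1\|^2\,.
$$
The gradients of $U_0$ and $U_1$ are orthogonal, so the choice $u=NU_0+N_*U_1$ in \eqref{eq:stray} proves the inequality. For the last assertion take $\nabla u_0=ge_3$ and $u_1=0$.
\end{proof}

We now show that the only negative contribution to $\mathcal Q_\nu$ comes from the first Fourier mode of the axial component. Write
$$
h:=v_3^{(1)}\,,\qquad w:=v-v^{(0)}-he_3\,,
$$
and define, with $\beta:=32/43$,
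$$
X:=(\partial_sw-\kappa_1w)+(\partial_sh-\kappa_2h)e_3\,,\qquad B:=\av{|X|^2}+\beta\av{|\partial_sv^{(0)}|^2}\,.
$$

\begin{lemma}\label{linear}
Let $0<\nu\le\min\{\mu,3.74\}$ and $0<\Lambda\le\nu N_*/N$. Let $b_1,b_2\ge0$ and $b:=b_1+b_2$, and assume that
$$
\gamma:=\frac{8\tau^2}{2\tau^2+1}-\frac{b^2}\Lambda>0\,.
$$
Then for all $v\in H^1(\Omega;\R^3)$,
$$
\mathcal Q_\nu[v]\ge\int_\Omega\left(B+3\sigma_2^2+\Gamma|f|^2-\delta\av{h^2}\right)dx\,,
$$
where
$$
\Gamma:=2b-\frac{b^2}\Lambda-b_1^2\left(\frac14+\frac1{\tau^2}\right)-\nu\,,\qquad\delta:=\nu-j^2+\frac{b_2^2}\gamma\,.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:kappa} and $\|(v-v^{(0)})/r\|\le\|\nabla v\|$, both sides are continuous in $H^1$. So we may assume that $v$ is smooth on $\overline\Omega$.

\medskip

\emph{Step 1.} We first treat the exchange energy. The fields $v^{(0)}$, $w$ and $he_3$ are orthogonal in $L^2$, and so are their gradients. The ground state substitution with $\psi$, applied to each Fourier mode of $w$, gives
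$$
\|\nabla w\|^2-\mu\|w\|^2=\int_\Omega\Big(\psi^2|\nabla_{r,z}(w/\psi)|^2+\sum_{k\ge2}\frac{k^2-1}{r^2}|v^{(k)}|^2\Big)dx\,.
$$
Since $r\le\rho\le1$, the right side is at least $\int_\Omega(|\partial_sw-\kappa_1w|^2+3\sigma_2^2)\,dx$.

For the other two fields we split
$$
\|\nabla u\|^2=\|\rho\nabla'u\|^2+\mathcal A[u]\,,\qquad\mathcal A[u]:=\|\partial_zu\|^2+\|\zeta\nabla'u\|^2\,.
$$
The ground state substitution on each disc gives
$$
\|\rho\nabla'h\|^2=j^2\|h\|^2+\|\partial_sh-\kappa_2h\|^2\,.
$$
For $v^{(0)}$ we use \eqref{eq:radial} and $1-3.74/14.68>\beta$. The two summands of $X$ are orthogonal on every circle around the axis. Altogether,
\begin{align}\label{eq:exchange}
\|\nabla v\|^2-\nu\|v\|^2\ge{}&\int_\Omega(B+3\sigma_2^2)\,dx+\mathcal A[h]+\mathcal A[v^{(0)}]\\
&-(\nu-j^2)\|h\|^2-\nu\|f\|^2-\nu\|g\|^2\,.\notag
\end{align}

\emph{Step 2.} Next we treat the stray field. Let $\dot f:=df/dz$ and $I:=\int_\Omega h\,x'\cdot\dot f\,dx$. We apply Lemma \ref{straybound} with $\nabla u_0=ge_3$ and $u_1=bN(\nu N_*)^{-1}x'\cdot f$. Since $\av{x_ix_l}=\delta_{il}\rho^2/4$ for $i,l\in\{1,2\}$, this gives
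\begin{equation}\label{eq:test}
\frac\nu ND[v]\ge\nu\|g\|^2+2b\left(\|f\|^2+I\right)-\frac{b^2}\Lambda\left(\|f\|^2+\tfrac14\|\rho\dot f\|^2\right).
\end{equation}

Differentiating the average that defines $f$ and using $\rho\dot\rho=-\zeta/\tau$, we see that $\rho\dot f$ is the horizontal part of
$$
\rho\av{\partial_zv^{(0)}}-\frac\zeta\tau\av{s\,\partial_rv^{(0)}}\,.
$$
Since $\av{s^2}=1/2$, the Schwarz inequality yields $\|\rho\dot f\|^2\le(1+\frac1{2\tau^2})\mathcal A[v^{(0)}]$. Equivalently,
\begin{equation}\label{eq:fdot}
\mathcal A[v^{(0)}]-\frac{b^2}{4\Lambda}\|\rho\dot f\|^2\ge\frac\gamma4\|\rho\dot f\|^2\,.
\end{equation}

\emph{Step 3.} We bound $I$ in two ways. First, $|I|\le\frac12\|h\|\,\|\rho\dot f\|$. Second, the vector fields $T_i:=x_ie_3-\tau^{-2}ze_i$, $i=1,2$, are divergence free and tangent to $\partial\Omega$, and $T_i\cdot\nabla f_i=x_i\dot f_i$. Integrating by parts, we get
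$$
|I|=\Big|\sum_{i=1}^2\int_\Omega f_i\,T_i\cdot\nabla h\,dx\Big|\le\left(\frac14+\frac1{\tau^2}\right)^{1/2}\|f\|\,\mathcal A[h]^{1/2}\,.
$$
We use the second bound for $2b_1|I|$ and the first for $2b_2|I|$. This gives
$$
2b|I|\le\mathcal A[h]+b_1^2\left(\frac14+\frac1{\tau^2}\right)\|f\|^2+\frac\gamma4\|\rho\dot f\|^2+\frac{b_2^2}\gamma\|h\|^2\,.
$$
Combining this with \eqref{eq:exchange}, \eqref{eq:test} and \eqref{eq:fdot} proves the lemma.
\end{proof}

So far the constraint $|m|=1$ has not been used. It enters through the following inequality on a single disc, in which all quantities refer to $v=m$.

\begin{lemma}\label{nonlinear}
Let $m\in H^1(\Omega;\Sph^2)$ and set
$$
m^{\rm o}:=\sum_{k\ \mathrm{odd}}m^{(k)}\,,\qquad U:=\av{|m-m^{(0)}|^2}\,,\qquad W:=\av{(m^{\rm o}_3)^2}\,.
$$
Then for almost every $z$,
$$
U^2\le4B\qquad\text{and}\qquad0.53\,W\le B+3\sigma_2^2+\tfrac12|f|^2\,.
$$
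\end{lemma}

\begin{proof}
Fix a disc on which $m$ belongs to $H^1$. We have $W\le U\le1$. Put
$$
y:=1-U=|f|^2+g^2+\sigma_0^2\,,\qquad Z:=\tfrac34+\tfrac{25}8y\,.
$$

\emph{Step 1.} We show that
\begin{equation}\label{eq:profile}
U^2\le ZB\,,
\end{equation}
which implies the first assertion. Let $u(s):=1-|m^{(0)}|^2$. This is the average of $|m-m^{(0)}|^2$ over the circle with parameter $s$, so $\av u=U$. By \eqref{eq:kappa}, the average of $(m-m^{(0)})\cdot X$ over that circle is at most $\frac12\partial_su-(1-s^2)u/s$.

Let $t:=s^2$ and $\omega:=s(1-t)$. For radial functions, $\av\cdot$ is integration over $t\in(0,1)$. Multiplying the preceding bound by $\omega$ and averaging, we get
$$
\av{(1-t)^2u}\le\av{\omega^2u}^{1/2}\av{|X|^2}^{1/2}+\tfrac12\av{\omega\,\partial_su}\,.
$$
The function $(1-t)^2-\frac13$ is the derivative of $\frac13t(1-t)(2-t)$. So an integration by parts gives
$$
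\tfrac13U=\av{(1-t)^2u}+\tfrac16\av{(2-t)\omega\,\partial_su}\,.
$$
Combining the two relations, we have
$$
U\le3\av{\omega^2u}^{1/2}\av{|X|^2}^{1/2}+\tfrac12\av{(5-t)\omega\,\partial_su}\,.
$$
Now $|\partial_su|\le2\sqrt{1-u}\,|\partial_sm^{(0)}|$ and $\av{\omega^2}=1/12$. By the Schwarz inequality,
$$
U^2\le B\left(\tfrac34+\big\langle\omega^2\big(\beta^{-1}(5-t)^2-9\big)(1-u)\big\rangle\right).
$$
The inequality $\beta^{-1}(5-t)^2-9\le\frac{25}2(2-t)$ holds at $t=0$ and $t=1$, and hence on $[0,1]$ by convexity. Moreover $\omega^2(2-t)=(1-t)^2(1-(1-t)^2)\le\frac14$. This proves \eqref{eq:profile}.

\medskip

\emph{Step 2.} Let $m^{\rm e}:=m-m^{\rm o}$. The vectors $m^{\rm e}\pm m^{\rm o}$ are the values of $m$ at $(\pm x',z)$, so both have length one. Hence $m^{\rm e}\cdot m^{\rm o}=0$ and $|m^{\rm o}|\le1$. The orthogonality can be written as
$$
g\,m_3^{\rm o}=-f\cdot(m^{\rm o})'-(m^{\rm e}-\av m)\cdot m^{\rm o}\,.
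$$
Squaring and averaging, we obtain $g^2W\le2|f|^2(U-W)+2\sigma_0^2+2\sigma_2^2$. We may assume that $W>0$. Since $2U-W\le U^2/W$, it follows that
\begin{equation}\label{eq:ortho}
yW\le|f|^2\,U^2/W+3\sigma_0^2+2\sigma_2^2\,.
\end{equation}

\emph{Step 3.} Let $p_1:=B/W$, $p_2:=|f|^2/(2W)$ and $p_3:=3\sigma_2^2/W$. We assume that $p_1+p_2+p_3\le0.53$ and derive a contradiction. By \eqref{eq:radial}, $3\sigma_0^2\le0.28\,B$. So \eqref{eq:profile}, \eqref{eq:ortho} and $W\le U$ give
\begin{equation}\label{eq:system}
1-y\le Zp_1\,,\qquad y\le0.28\,p_1+2Zp_1p_2+\tfrac23p_3\,.
\end{equation}
If $Zp_1\le\frac13$, these say $\frac23\le y\le\frac23\cdot0.53$, which is false. Hence $2Zp_1>\frac23$ and
$$
y\le F(p_1)\,,\qquad F(p):=(0.28+1.06\,Z)\,p-2Zp^2\,.
$$

The parabola $F$ has its maximum at $p_*=0.265+0.07/Z$. Since $Z\ge\frac34$,
$$
y\le F(p_*)=0.14045\,Z+0.0742+0.0098/Z\le0.2+0.45\,y\,.
$$
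Thus $y\le0.4$, which is equivalent to $(1-y)/Z\ge p_*$. By the first inequality in \eqref{eq:system}, we conclude that $y\le F((1-y)/Z)$. After multiplication by $80Z$ this reads
$$
675\,y^2-439\,y+74\le0\,.
$$
This is impossible, because $439^2=192721<199800=4\cdot675\cdot74$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\tau\ge5$]
\emph{Step 1.} We apply Lemma \ref{linear} with
$$
\nu=\mu\,,\qquad\Lambda=6\mu\,,\qquad b_1=2.9\,,\qquad b_2=0.75\,.
$$
This is allowed by Lemma \ref{curling} and \eqref{eq:ratio}. We have $3.38\le\mu\le3.74$ and $b^2/\Lambda\le2.221/\mu$, and $\mu+2.221/\mu$ is increasing on this interval. Hence
\begin{align*}
\gamma&\ge3.92-0.66=3.26\,,\\
\Gamma&\ge7.3-0.594-2.439-3.74>\tfrac12\,,\\
\delta&\le0.351+0.5625/3.26<0.525\,.
\end{align*}
Since $\av{h^2}\le W$ and $1-0.525/0.53=1/106$, Lemma \ref{nonlinear} yields
$$
\mathcal Q_\mu[m]\ge\frac1{106}\int_\Omega\left(B+3\sigma_2^2+\tfrac12|f|^2\right)dx\,.
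$$

On each disc,
$$
\av{(m_3-g)^2}\le W+\sigma_0^2+\sigma_2^2\,,\qquad 1-g^2=U+|f|^2+\sigma_0^2\,.
$$
Using Lemma \ref{nonlinear} again, together with \eqref{eq:radial} and the Schwarz inequality, we find a $k_\tau>0$ such that
\begin{equation}\label{eq:key}
\mathcal Q_\mu[m]\ge k_\tau\left(\|m_3-g\|^2+V^2\right),\qquad V:=\int_\Omega(1-g^2)\,dx\,.
\end{equation}
The remaining steps use \eqref{eq:key}, but not the assumption $\tau\ge5$.

\medskip

\emph{Step 2.} By \eqref{eq:key}, $R_c\ge\Rcurl$. For the stability estimate, note that $D[m]\ge N\|g\|^2$ implies
$$
\|\nabla m\|^2\le\mathcal Q_\mu[m]+\mu V\,.
$$
Also $\|m'\|^2\le V$. Let $a$ be the mean value of $m$. Then
$$
\min_\pm\|m\mp e_3\|^2=2|\Omega|(1-|a_3|)\le2|\Omega|(1-a_3^2)=2\|m'\|^2+2\|m_3-a_3\|^2\,.
$$
By the Poincar\'e inequality and \eqref{eq:key},
$$
\min_\pm\|m\mp e_3\|_{H^1}^2\le C\left(\mathcal Q_\mu[m]+\mathcal Q_\mu[m]^{1/2}\right).
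$$
Squaring and using $1+\mathcal Q_\mu[m]\le C\|m\|_{H^1}^2$ gives the inequality of the theorem.

\medskip

\emph{Step 3.} We recall the proof of $R_c\le\Rcurl$, in a form that also covers Theorem \ref{field}. If $v=m-e_3$, then $-2v_3=|v|^2$, and by \eqref{eq:mean},
\begin{equation}\label{eq:difference}
\mathcal E_{R,K,H}[m]-\mathcal E_{R,K,H}[e_3]=\|\nabla v\|^2+R^2\left(D[v]+K\|v'\|^2-(N-H)\|v\|^2\right).
\end{equation}
The field $\psi e_\theta$ is divergence free and tangent to $\partial\Omega$, so $D[\psi e_\theta]=0$. Its Cartesian components are Neumann eigenfunctions with eigenvalue $\mu$. Consider
$$
m_t:=\frac{e_3+t\psi e_\theta}{\sqrt{1+t^2\psi^2}}=e_3+t\psi e_\theta+\mathcal O(t^2)\quad\text{in }H^1\,.
$$
For $m=m_t$ the right side of \eqref{eq:difference} equals
\begin{equation}\label{eq:unstable}
t^2\left(\mu-R^2(N-K-H)\right)\|\psi\|^2+\mathcal O(t^3)\,.
\end{equation}
With $K=H=0$ this shows that $R_c\le\Rcurl$ for every $\tau>1$.
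\end{proof}

\begin{remark}\label{optimality}
The field $\psi e_\theta$ lies in the kernel of the bilinear form associated with $\mathcal Q_\mu$. So by \eqref{eq:difference} the excess energy of $m_t$ at $R=\Rcurl$ is $\mathcal Q_\mu[m_t-e_3]=\mathcal O(t^4)$. The distance from $m_t$ to $\{\pm e_3\}$ is of order $|t|$. Hence the exponent in Theorem \ref{main} is sharp.
\end{remark}


\section{Proof of Theorem \ref{main} for nearly spherical spheroids}\label{sec:round}

It suffices to prove \eqref{eq:key} when $\epsilon:=\tau-1$ is small. The difficulty is that the problem degenerates further at $\tau=1$. There every constant state is optimal, and there is a curling mode around every axis. We therefore need bounds that are uniform in $\epsilon$. In this section $c$, $C$ and the constants implicit in $\lesssim$ do not depend on $\epsilon$.

The lowest positive Neumann eigenvalue of the ball is triple. Its eigenfunctions are $x_iG(|x|)$, $i=1,2,3$, with $G>0$. For small $\epsilon$ it splits into the double eigenvalue $\mu$ and an eigenvalue $\mu_3$, and the rest of the positive spectrum stays above $\mu+c$.

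We choose corresponding orthonormal eigenfunctions $\phi_1,\phi_2,\phi_3$ such that $\phi_i$ is odd in $x_i$ and even in the other two variables. In the variables $(x',\zeta)$ they converge in $H^1$ to those of the ball. In particular, $\ell_i:=\int_\Omega x_i\phi_i\,dx$ is bounded and bounded away from zero. The same change of variables gives $\mu_3\ge\mu(1)/\tau^2$, so that $\mu-\mu_3\le C\epsilon$.

As in the iterated form \cite{Fr} of the method of Bianchi and Egnell \cite{BiEg}, we split off first a constant and then a space that contains the degenerate directions. Let $\Phi:=(\phi_1,\phi_2,\phi_3)^T$ and write
$$
m=a+A\Phi+\varrho\,.
$$
Here $a\in\R^3$, $A\in\R^{3\times3}$, and the components of $\varrho$ are orthogonal to $1,\phi_1,\phi_2,\phi_3$. Then
\begin{equation}\label{eq:parseval}
|\Omega|(1-|a|^2)=|A|^2+\|\varrho\|^2\,.
\end{equation}

\begin{lemma}\label{constraint}
If $\epsilon$ is small and $|m|=1$, then $|A^Ta|+|A|^2\lesssim\|\varrho\|$.
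\end{lemma}

\begin{proof}
We have $1-|a+A\Phi|^2=\varrho\cdot(2m-\varrho)$, and this function has $L^1$ norm $\lesssim\|\varrho\|$. The same bound holds for its odd and even parts under $x\mapsto-x$. These are
$$
-2(A^Ta)\cdot\Phi\qquad\text{and}\qquad1-|a|^2-\Phi\cdot A^TA\Phi\,.
$$
On the ball the functions $1$, $\phi_i$ and $\phi_i\phi_l$ with $i\le l$ are linearly independent. By convergence in $L^1$, they are uniformly so for small $\epsilon$. Hence $|A^Ta|+|A^TA|\lesssim\|\varrho\|$. Finally, $|A|^2=\operatorname{tr}A^TA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\tau$ close to $1$]
By \eqref{eq:mean},
\begin{align*}
\mathcal Q_\mu[m]={}&\|\nabla\varrho\|^2-\mu\|\varrho\|^2-(\mu-\mu_3)|Ae_3|^2\\
&+\frac\mu ND[m-a]+\mu|\Omega|\frac{1-3N}{2N}|a'|^2\,.
\end{align*}
Let $\hat A:=A\operatorname{diag}(\ell_1,\ell_2,\ell_3)$ and $S:=\hat A+\hat A^T$. Then
$$
\int_\Omega(m-a)\cdot\nabla(x_ix_l)\,dx=S_{il}+\mathcal O(\|\varrho\|)\,.
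$$
Testing \eqref{eq:stray} with multiples of $x_ix_l$, cut off outside $\Omega$, we get $|S|^2\lesssim D[m-a]+\|\varrho\|^2$. Since $1-3N\ge c\epsilon$, it follows that
\begin{equation}\label{eq:round}
\mathcal Q_\mu[m]\ge c\left(\|\varrho\|^2+|S|^2+\epsilon|a'|^2\right)-C\epsilon|Ae_3|^2\,.
\end{equation}

To bound the last term, identify $a'$ with $(a',0)$ and note that
$$
a_3\hat Ae_3=Sa-\hat A^Ta-\hat Aa'\,,\qquad a_3A^Te_3=A^Ta-A^Ta'\,.
$$
Moreover $|\hat A^Ta|\lesssim|A^Ta|$, and $1-a_3^2\lesssim|a'|^2+|A|^2+\|\varrho\|^2$ by \eqref{eq:parseval}. With Lemma \ref{constraint} we obtain
\begin{align}\label{eq:column}
|Ae_3|^2+|A^Te_3|^2&\le a_3^2\left(|Ae_3|^2+|A^Te_3|^2\right)+2(1-a_3^2)|A|^2\\
&\lesssim\|\varrho\|^2+|S|^2+\|\varrho\|\,|a'|^2\,.\notag
\end{align}
Since $\epsilon\|\varrho\|\,|a'|^2\le\epsilon^{1/2}\|\varrho\|^2+\epsilon^{3/2}|a'|^2$, the last term in \eqref{eq:round} can be absorbed for small $\epsilon$. Thus
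$$
\mathcal Q_\mu[m]\ge c\left(\|\varrho\|^2+|S|^2+\epsilon|a'|^2\right).
$$

On the other hand,
$$
\|m_3-g\|^2\le\|m_3-a_3\|^2\le|A^Te_3|^2+\|\varrho\|^2\,,
$$
and $V^2\le|\Omega|^2(1-a_3^2)^2\lesssim|a'|^2+\|\varrho\|^2$. In view of \eqref{eq:column}, this proves \eqref{eq:key} with $k_\tau=c\epsilon$. Steps 2 and 3 at the end of Section \ref{sec:long} complete the proof.
\end{proof}

\begin{remark}\label{relaxed}
The pointwise constraint cannot be replaced by its integral, because $\mathcal Q_\mu$ takes negative values on $H^1(\Omega;\R^3)$ for small $\epsilon>0$. To see this, let $v:=\phi_2e_3-\phi_3e_2$, which curls around a short axis. At $\tau=1$ it is divergence free and tangent to the boundary. Its push-forward under the stretching keeps these properties and differs from $v$ by $\mathcal O(\epsilon)$ in $L^2$. Hence $D[v]=\mathcal O(\epsilon^2)$.

First-order perturbation theory now gives
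$$
\mathcal Q_\mu[v]=\mu_3-\mu+\mathcal O(\epsilon^2)=-2\epsilon\int_{|x|<1}\Big(G^2+\tfrac23|x|GG'+\tfrac2{15}|x|^2G'^2\Big)dx+\mathcal O(\epsilon^2)\,.
$$
The integrand is positive, since $\frac19<\frac2{15}$.
\end{remark}


\section{Proofs of Theorems \ref{field} and \ref{factor}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{field}]
The condition is necessary by \eqref{eq:unstable}. For sufficiency, let $k_\tau$ be as in \eqref{eq:key} and suppose first that $R^2(N-K-H)=\mu$. By \eqref{eq:mean},
$$
D[m-e_3]=D[m]-2N\int_\Omega m_3\,dx+N|\Omega|\,.
$$
Therefore
\begin{align*}
&\mathcal E_{R,K,H}[m]-\mathcal E_{R,K,H}[e_3]\\
&\qquad=\mathcal Q_\mu[m]+R^2K\left(\frac{D[m]}N-\|m_3\|^2\right)+\frac{R^2H}ND[m-e_3]\,.
\end{align*}
By Lemma \ref{straybound}, the middle term is at least $-R^2K\|m_3-g\|^2$. So the right side is nonnegative by \eqref{eq:key}.

If $e_3$ is a minimizer, it remains one when $H$ or $K$ is increased. So if $R^2(N-K-H)<\mu$, we may lower $H$ and $K$ until either equality holds or $H=K=0$. The first case was just treated, and the second is covered by Theorem \ref{main}.
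\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
The upper bound follows from \eqref{eq:unstable}. For the lower bound it suffices to find a $\nu\ge\mu/2$ with $\mathcal Q_\nu\ge0$.

Let $\tau\le\sqrt2$. Stretching the ball shows that $\lambda\ge\mu(1)/\tau^2\ge\mu/2$. By \eqref{eq:mean}, $\mathcal Q_\lambda[v]\ge\|\nabla v\|^2-\lambda\|v-a\|^2\ge0$. This is Brown's argument.

Let $\tau\ge\sqrt2$. By Lemma \ref{curling} and \eqref{eq:ratio} we may apply Lemma \ref{linear} with
$$
\nu=13/6\,,\qquad\Lambda=2.4\,,\qquad b_1=0.3\,,\qquad b_2=1.5\,.
$$
Then $\gamma\ge3.2-1.35=1.85$, and
$$
\Gamma\ge3.6-1.35-0.0675-\tfrac{13}6>0\,,\qquad\delta\le\tfrac{13}6-3.389+\tfrac{2.25}{1.85}<0\,.
$$
Hence $\mathcal Q_{13/6}\ge0$. Since $\mu<13/3$, this completes the proof.
\end{proof}


\end{document}
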